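# Canonical transformations generated by local boundary terms: The Lie algebras of non-Abelian teleparallel gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Girelli, Osumanu and Wieland showed that the boundary volume turns general relativity with a cosmological constant into a teleparallel theory for one particular non-Abelian Lie algebra. We determine which Lie algebras can play this role when arbitrary local boundary terms are allowed. We obtain a necessary and sufficient condition in every dimension $d\geq3$ and every signature, together with the canonical transformation and an exactly quadratic action. In three dimensions the known algebra is the only solution. For $d\ge 4$ there are infinitely many others. We classify the solutions in Euclidean signature, where every Einstein solvmanifold with $d\geq4$ and $\Lambda<0$ occurs, and in four Lorentzian dimensions for $\Lambda\neq0$. We also give extensions to unimodular gravity, varying curvature and higher-curvature actions.

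## I. Introduction

The symmetries that a quantization of gravity can make manifest depend on the classical variables, and new variables usually come from boundary terms. Three examples are relevant here.

- Removing a boundary term from the Einstein–Hilbert action gives teleparallel gravity, in which the frame field is a connection for the Abelian algebra $\mathbb R^d$ [3]. The action is quadratic in the field strength only if $\Lambda=0$.
- In four dimensions, the Euler term completes the action to a square of the (anti-)de Sitter curvature [4].
- A volume term shifts the spin connection by the frame field. In three dimensions this explains the appearance of quantum groups [2]. Girelli, Osumanu and Wieland extended the shift to all $d\geq3$ [1]. Their teleparallel action is quadratic in the field strength of the algebra $\mathfrak{an}_{d-1}$,

$$[P_I,P_J]=p_{[I}P_{J]},\qquad p_Ip^I=-\frac{8\Lambda}{(d-1)(d-2)}.\tag{1.1}$$

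In the last example, $\Lambda$ has moved entirely into the structure constants. One would like to know whether gravity singles out (1.1). We call a Lie algebra *admissible* if some local boundary term makes the Einstein–Hilbert Lagrangian vanish to second order in its field strength.

We show that admissibility is equivalent to a finite linear system. The system says that the left-invariant metric on the group is Einstein, that the group is non-unimodular if $\Lambda\neq0$, and that a cohomology class built from the Komar form vanishes. We then solve it in the cases listed in the abstract. The vacuum need not have constant curvature: $AdS_2\times H^2$ and all complex hyperbolic spaces occur. The new ingredient is a boundary term linear in the field strength, which accompanies the volume.

The construction is related to several existing frameworks.

- In the group manifold approach of D'Auria, Fré and Regge [5], the vacuum condition is a Lie algebra cocycle condition, and trivial cocycles can be traded for terms quadratic in the curvature. We borrow this idea. What we add is its application to algebras of the dimension of spacetime, necessity for boundary terms of any differential order, and the classification.
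- The cocycle that appears is Komar's form, with the correction required by a cosmological constant [6].
- The classification relies on the known structure of homogeneous Einstein spaces [8–15]. We state those results where they are used.

Recent reformulations based on other Cartan geometries [18] or on spinorial frame fields [19] use different variables. To our knowledge, (1.1) is the only non-Abelian algebra previously known to be admissible.

**Outline:** Section II sets up the gauge theory. Section III derives the criterion and the canonical transformation. Section IV determines the admissible algebras, and Section V gives the resulting second-order actions.

## II. Gauge theory for a Lie algebra-valued frame field

We set $16\pi G=1$. Let $\mathfrak g$ be a real Lie algebra of dimension $d\geq3$, with $[P_J,P_K]=C^I{}_{JK}P_I$. It carries an inner product $\eta$ of any signature, not assumed invariant, for which the $P_I$ are orthonormal. We regard the coframe $e^I$ as a $\mathfrak g$-connection with field strength

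$$\mathcal T^I=\mathrm de^I+c^I,\qquad c^I=\tfrac12C^I{}_{JK}\,e^J\wedge e^K .\tag{2.1}$$

As in [1], a flat reference connection for which $C$ is covariantly constant restores manifest Lorentz covariance. We work in the gauge where it vanishes.

A *vacuum* is a coframe with $\mathcal T=0$. Locally it is the left-invariant Maurer–Cartan form $\theta$ of the simply connected group $G$ of $\mathfrak g$. Geometric properties of $\mathfrak g$ refer to the metric defined by $\theta$.

Let $\iota_I$ denote contraction with the frame vector $e_I$, and put

$$v=e^1\wedge\dots\wedge e^d,\qquad B_I=\iota_Iv,\qquad B_{IJ}=\iota_JB_I,\qquad B_{IJK}=\iota_KB_{IJ},\quad\dots$$

Then $\mathrm dB_{I\dots J}=\mathrm de^K\wedge B_{I\dots JK}$ and $e^K\wedge B_{IJ}=\delta^K_JB_I-\delta^K_IB_J$. A form is *constant* if it is a polynomial in the $e^I$ with constant coefficients.

**The Weil algebra.** Let $W$ be the free graded-commutative algebra on $e^I$ and $\mathcal T^I$, and let $W_n$ be its part of order $n$ in $\mathcal T$. Elements of degree larger than $d$ are not set to zero. On $W$, the derivation $\iota_I$ acts on the $e$'s only. The differential splits as $\mathrm d=\mathrm d_0+\mathrm d_1$, where

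$$\mathrm d_0e^I=-c^I,\qquad \mathrm d_0\mathcal T^I=-C^I{}_{JK}\,e^J\wedge\mathcal T^K,\qquad \mathrm d_1=\mathcal T^I\iota_I .$$

With $\chi_I=\operatorname{tr}\operatorname{ad}P_I$ and $\chi=\chi_Ie^I$, we have

$$\mathrm d_0B_I=-\chi_Iv=-\chi\wedge B_I,\qquad \mathrm d_0\chi=0.\tag{2.2}$$

For vector- and covector-valued constant forms, define

$$Du^K=\mathrm d_0u^K+C^K{}_{JL}\,e^J\wedge u^L,\qquad D\sigma_K=\mathrm d_0\sigma_K-C^L{}_{JK}\,e^J\wedge\sigma_L .$$

Since $\delta\mathcal T^K=\mathrm d\delta e^K+C^K{}_{JL}e^J\wedge\delta e^L$, the Leibniz rule gives

$$\mathrm d(\mathcal T^K\wedge\sigma_K)=\mathcal T^K\wedge\big(D\sigma_K+\mathcal T^L\wedge\iota_{(K}\sigma_{L)}\big),\tag{2.3}$$

$$\delta(\mathcal T^K\wedge\sigma_K)=\delta e^K\wedge\big(D\sigma_K+2\mathcal T^L\wedge\iota_{(K}\sigma_{L)}\big)+\mathrm d(\delta e^K\wedge\sigma_K).\tag{2.4}$$

**Duality.** Take constant two-forms $u^K$ and constant $(d-3)$-forms $\alpha_K$. Applying (2.2) to $u^K\wedge\alpha_K$ gives

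$$u^K\wedge D\alpha_K=-(Du^K+\chi\wedge u^K)\wedge\alpha_K .$$

Call $u$ a *test form* if $Du^K+\chi\wedge u^K=0$. The wedge pairings are non-degenerate, and the image of a linear map is the annihilator of the kernel of its transpose. Hence, for constant $(d-2)$-forms $s_K$,

$$s_K=D\alpha_K\ \text{ for some }\alpha\quad\Longleftrightarrow\quad u^K\wedge s_K=0\ \text{ for all test forms }u.\tag{2.5}$$

This is an instance of twisted Poincaré duality [7].

**The reference connection.** There is a unique constant one-form $\Gamma^{IJ}=\Gamma^{IJ}{}_Ke^K=-\Gamma^{JI}$ with $\Gamma^I{}_J\wedge e^J=c^I$. Its torsion and curvature are

$$\mathrm d_\Gamma e^I=\mathcal T^I,\qquad R^{IJ}[\Gamma]=\bar R^{IJ}+\Gamma^{IJ}{}_K\mathcal T^K.\tag{2.6}$$

Here $\bar R^{IJ}$ is the constant two-form whose coefficients are the Riemann tensor of the vacuum. We write $\bar R$ and $\bar G_{IJ}$ for the corresponding scalar curvature and Einstein tensor.

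## III. Canonical transformation induced by a local boundary term

Insert $A=\Gamma+\Omega$ into $L_{\rm EC}=R^{IJ}[A]\wedge B_{IJ}-2\Lambda v$. One partial integration gives

$$L_{\rm EC}=\mu+\mathcal T^K\wedge\Omega^{IJ}\wedge B_{IJK}+\Omega^I{}_K\wedge\Omega^{KJ}\wedge B_{IJ}+\mathrm d(\Omega^{IJ}\wedge B_{IJ}),\tag{3.1}$$

where

$$\mu=L_{\rm EC}[e,\Gamma]=(\bar R-2\Lambda)v+\mathcal T^K\wedge\kappa_K,\qquad \kappa_K=\Gamma^{IJ}{}_KB_{IJ}.\tag{3.2}$$

The connection $A$ is torsionless when $\Omega=\Delta$, defined by $\Delta^I{}_J\wedge e^J=-\mathcal T^I$. The two middle terms of (3.1) have the same algebraic form as in the Abelian theory, so they give the usual teleparallel expression [3],

$$Q=\tfrac12\mathcal T^K\wedge\Delta^{IJ}\wedge B_{IJK}=-\big(\tfrac14\mathcal T^{IJK}\mathcal T_{IJK}+\tfrac12\mathcal T^{IJK}\mathcal T_{JIK}-\mathcal T^I{}_{IK}\mathcal T_J{}^{JK}\big)v .$$

Therefore

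$$(R-2\Lambda)v=Q+\mu+\mathrm d(\Delta^{IJ}\wedge B_{IJ}).\tag{3.3}$$

A form is *local* if its frame components are smooth functions of $\mathcal T^I{}_{JK}$ and finitely many of their frame derivatives. No Lorentz invariance is required. A local form is *of second order* if its value and its first variation vanish pointwise at every vacuum.

We say that $(\mathfrak g,\eta)$ is *admissible* for $\Lambda$ if $(R-2\Lambda)v$ is of second order up to the exterior derivative of a local form. By (3.3), this means that $\mu-\mathrm d\beta$ is of second order for some local $\beta$.

### A. Warm up: two examples

For the algebra (1.1), we have $\Gamma^{IJ}=p^{[I}e^{J]}$, $\kappa_K=p^IB_{IK}$, $\chi_I=\frac{d-1}2p_I$ and $\bar R=-\frac14d(d-1)p_Ip^I$. For any algebra and any constant vector $p$,

$$\mathrm d(p^IB_I)=-\chi_Ip^I\,v+\mathcal T^K\wedge p^IB_{IK}.\tag{3.4}$$

Thus $\mu=\mathrm d(p^IB_I)$ precisely when $p$ has the norm (1.1). If $p$ is normal to the boundary, $p^IB_I$ is proportional to the boundary volume element. This is the result of [1].

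Now take $d=4$, $\eta=\operatorname{diag}(\pm1,1,1,1)$, $v=e^0\wedge e^1\wedge e^2\wedge e^3$ and

$$[P_1,P_0]=aP_0,\qquad[P_2,P_3]=aP_3 .\tag{3.5}$$

The vacuum is $H^2\times H^2$ or $AdS_2\times H^2$, with $\Lambda=-a^2$ and $\bar R=-4a^2$. From $\Gamma^{10}=ae^0$ and $\Gamma^{23}=ae^3$ we find

$$\mu=-2a^2v-2a\,\mathcal T^0\wedge e^2\wedge e^3+2a\,\mathcal T^3\wedge e^0\wedge e^1 .$$

Since $\mathrm de^0=\mathcal T^0+ae^0\wedge e^1$ and $\mathrm de^3=\mathcal T^3-ae^2\wedge e^3$, this equals

$$\mu=2\,\mathrm de^0\wedge\mathrm de^3-2\,\mathcal T^0\wedge\mathcal T^3 .$$

The first term is exact. General relativity with $\Lambda=-a^2$ therefore also has the Lagrangian $Q-2\mathcal T^0\wedge\mathcal T^3$, and (3.5) is admissible.

### B. Arbitrary Lie algebras

**Necessity.** Suppose that $\mu-\mathrm d\beta$ is of second order. Expand

$$\beta=p^IB_I+b(\mathcal T)+\dots,$$

where $p$ is constant, $b$ is a linear differential operator with constant frame coefficients, and the dots are of second order. Evaluating on the vacuum and using (3.4), we get $\chi_Ip^I=2\Lambda-\bar R$. It follows that

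$$\mu-\mathrm d(p^IB_I)=\mathcal T^K\wedge s_K,\qquad s_K=\kappa_K-p^IB_{IK}.$$

Next put $e=\theta+\epsilon f$. Then $\mathcal T=\epsilon\,\mathrm d_\theta f+O(\epsilon^2)$, where $\mathrm d_\theta=\mathrm d+[\theta,\cdot]$ is a flat covariant derivative. At first order in $\epsilon$,

$$(\mathrm d_\theta f)^K\wedge s_K=\mathrm d\,b(\mathrm d_\theta f)\qquad\text{for every }f.\tag{3.6}$$

On the vacuum $\chi$ is closed, so there is a positive function $\rho$ with $\mathrm d\rho=\rho\chi$. For a test form $u$ we have $\mathrm d_\theta(\rho u)=0$. By the Poincaré lemma, $\rho u=\mathrm d_\theta f$ locally.

Every frame derivative of $\rho$ is a constant multiple of $\rho$. Whatever the order of $b$, the form $b(\rho u)$ is thus $\rho$ times a constant $(d-1)$-form. By (2.2), all such forms are closed. Equation (3.6) now gives $u^K\wedge s_K=0$, and (2.5) provides constant $(d-3)$-forms $\alpha_K$ such that

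$$\boxed{\ \chi_Ip^I=2\Lambda-\bar R,\qquad \kappa_K=p^IB_{IK}+D\alpha_K .\ }\tag{3.7}$$

**Sufficiency.** Given a solution of (3.7), define

$$\beta=p^IB_I+\mathcal T^K\wedge\alpha_K,\qquad N=\mathcal T^K\wedge\mathcal T^L\wedge N_{KL},\qquad N_{KL}=-\iota_{(K}\alpha_{L)} .\tag{3.8}$$

Equations (2.3) and (3.4) give $\mu=\mathrm d\beta+N$ identically in $W$.

To interpret (3.7), differentiate $\mu$ in $W$. The Bianchi identity for $\Gamma$, together with (2.6) and $\bar R^{IJ}\wedge B_{IJK}=-2\bar G^I{}_KB_I$, yields

$$\mathrm d\mu=-2\big(\bar G^I{}_K+\Lambda\delta^I_K\big)\,\mathcal T^K\wedge B_I+\Gamma^{IJ}{}_L\,\mathcal T^L\wedge\mathcal T^K\wedge B_{IJK}.\tag{3.9}$$

Hence $\mathrm d\mu\in W_2$ if and only if the vacuum solves the Einstein equations. This holds whenever $\mu=\mathrm d\beta+N$, because $\mathrm dN$ has no part in $W_1$. We have proved the following.

> **Result 1.** In any dimension $d\geq3$ and any signature, $(\mathfrak g,\eta)$ is admissible for $\Lambda$ if and only if the linear system (3.7) has a solution. In that case $\mathfrak g$ is Einstein, $\chi_Ip^I=-4\Lambda/(d-2)$, and for every coframe
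> $$(R-2\Lambda)v=Q+N+\mathrm d\big(\beta+\Delta^{IJ}\wedge B_{IJ}\big).\tag{3.10}$$

The first equation in (3.7) generalizes the normalization of $p$ in (1.1). It excludes unimodular algebras when $\Lambda\neq0$.

The second equation has a geometric meaning. A Killing field $\xi$ generating left translations commutes with the frame, so $\nabla_J\xi^I=\Gamma^I{}_{JK}\xi^K$, and $\xi^K\kappa_K$ is its Komar form. The Einstein equations make $s_K$ a cocycle. Admissibility requires its class in $H^{d-2}(\mathfrak g,\mathfrak g^*)$ to vanish for some allowed $p$.

**An explicit solution.** For $X\in\mathfrak g$, let $\mathcal L_X=\mathrm d\iota_X+\iota_X\mathrm d$. It acts on both $e$ and $\mathcal T$ by $-\operatorname{ad}X$, and it commutes with $\mathrm d$ and $\iota_X$. It is invertible on the sum $W'$ of its generalized eigenspaces with non-zero eigenvalue.

If $\mathfrak g$ is Einstein and $\mu\in W'$, put

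$$\beta=\iota_X\mathcal L_X^{-1}\mu,\qquad\text{so that}\qquad \mu-\mathrm d\beta=\iota_X\mathcal L_X^{-1}\mathrm d\mu\in W_2 .\tag{3.11}$$

Let $x_1,\dots,x_d$ be the eigenvalues of $\operatorname{ad}X$. The eigenvalues of $-\mathcal L_X$ on the degree $d$ parts of $W_0$ and $W_1$ are, respectively,

$$\sum_lx_l\qquad\text{and}\qquad x_k+\sum_{l\neq i,j}x_l\quad(i\neq j,\ k\text{ arbitrary}).\tag{3.12}$$

We call $X$ *non-resonant* if none of these numbers vanishes. In that case $\mu\in W'$ automatically.

> **Result 2.** An Einstein algebra with a non-resonant element is admissible, with boundary term (3.11). In particular, $X$ is non-resonant if all $\operatorname{Re}x_l\geq0$ and at least three of them are positive.

**When the volume suffices.** Suppose that $Q$ alone differs from the Einstein–Hilbert Lagrangian by a boundary term. Then the Euler–Lagrange expression of $\mu$ vanishes for all coframes. Since $\mathcal T$ is arbitrary at a point, (2.4) gives $\iota_{(K}\kappa_{L)}=0$. Consequently

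$$\iota_K(e^L\wedge\kappa_L)=\kappa_K+e^L\wedge\iota_L\kappa_K=(d-1)\kappa_K .$$

Writing $e^L\wedge\kappa_L=(d-1)p^IB_I$, we obtain $\Gamma^{IJ}=p^{[I}e^{J]}$, which is (1.1). For $d=3$ the $\alpha_K$ are numbers, so $N=0$ and this argument applies to every admissible algebra.

> **Result 3.** The term $N$ can be dispensed with only for the algebras (1.1). In three dimensions these are the only admissible algebras.

### C. The new variables

Subtracting $\mathrm d\beta$ removes the cosmological term from the first-order Lagrangian:

$$L_{\rm EC}-\mathrm d\beta=\big(\mathrm d_\Gamma\Omega^{IJ}+\Omega^I{}_K\wedge\Omega^{KJ}\big)\wedge B_{IJ}+N .$$

Consider the pre-symplectic potential $\delta A^{IJ}\wedge B_{IJ}$. We have $\delta\Gamma^{IJ}\wedge B_{IJ}=\delta e^K\wedge\kappa_K$, while (2.4) and (3.7) give

$$\delta\beta=\delta e^K\wedge\big(\kappa_K-2\mathcal T^L\wedge N_{KL}\big)+\mathrm d(\delta e^K\wedge\alpha_K).$$

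Define a Lorentz-valued one-form $Z$ by $Z^{IJ}\wedge B_{IJK}=2\mathcal T^L\wedge N_{KL}$. The left-hand side equals $Z^{IJ}{}_KB_{IJ}-2z^IB_{IK}$, with $z^I=Z^{IJ}{}_J$. If it vanishes, a trace gives $(d-2)z^I=0$, and so $Z=0$. The system is square, so $Z$ exists and is unique.

Using $\delta e^K\wedge Z^{IJ}\wedge B_{IJK}=-Z^{IJ}\wedge\delta B_{IJ}$, we find on any hypersurface $\Sigma$

$$\int_\Sigma\delta A^{IJ}\wedge B_{IJ}-\delta\int_\Sigma\big(\beta-Z^{IJ}\wedge B_{IJ}\big)=\int_\Sigma\delta(A-\Gamma+Z)^{IJ}\wedge B_{IJ}-\oint_{\partial\Sigma}\delta e^K\wedge\alpha_K .\tag{3.13}$$

The shift $A\to A-\Gamma+Z$ at fixed $B$ is therefore canonical up to the displayed corner term. For (1.1) we have $\alpha=Z=0$ and recover the shift of [1].

## IV. The admissible Lie algebras

By Result 3, we may assume $d\geq4$.

### A. Euclidean signature

**Positive $\Lambda$.** By Myers' theorem, an Einstein group with $\Lambda>0$ is compact. It is then unimodular, which Result 1 excludes. The imaginary vector $p$ used in [1] for this case cannot be avoided by choosing another real Lie algebra.

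**Negative $\Lambda$.** We use three published results.

1. A homogeneous Riemannian Einstein space of negative scalar curvature is isometric to a simply connected solvable group with a left-invariant metric [8].
2. Every transitive group of isometries of such a space contains a transitive solvable subgroup [9].
3. Let $\mathfrak g=\mathfrak a\oplus\mathfrak n$ be a solvable algebra with $\mathrm{Ric}=-k\eta$, $k>0$, where $\mathfrak n$ is the nilradical and $\mathfrak a=\mathfrak n^\perp$. Then $\mathfrak a$ is Abelian and each $\operatorname{ad}Y$, $Y\in\mathfrak a$, is normal. Its symmetric part $S_Y$ obeys $\operatorname{tr}S_Y^2=k\,\eta(Y,Y)$. For the vector $H\in\mathfrak a$ dual to $\chi$, the operator $S_H$ is positive definite on $\mathfrak n$. (See [10], and [11], Theorem 4.8 and its proof.)

Let $\mathfrak g$ be Einstein with $\Lambda<0$. The group $G$ acts simply transitively on itself, so it is solvable by the first two statements. By the third, $\operatorname{ad}H$ has $\dim\mathfrak n$ eigenvalues with positive real part, and the others vanish. If $\dim\mathfrak n\geq3$, Result 2 applies.

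Suppose $\dim\mathfrak n\leq2$. The symmetric and antisymmetric parts of commuting normal operators all commute, and $Y\mapsto S_Y$ is injective. Hence $\dim\mathfrak a\leq\dim\mathfrak n$, and both equal two. The $S_Y$ then fill the diagonal matrices in some orthonormal basis of $\mathfrak n$, which forces the antisymmetric parts to vanish. The trace formula identifies $(\mathfrak g,\eta)$ with (3.5), which is admissible.

**Vanishing $\Lambda$.** A Ricci-flat homogeneous Riemannian space is flat [12]. A flat Lie algebra is an orthogonal sum $\mathfrak b\oplus\mathfrak u$ of an Abelian subalgebra and an Abelian ideal, with $\operatorname{ad}b$ antisymmetric for all $b\in\mathfrak b$ ([13], Theorem 1.5). Here $\chi=0$, and $\Gamma$ equals $\operatorname{ad}b$ along $b\in\mathfrak b$ and zero along $\mathfrak u$.

Suppose first that some $\operatorname{ad}b$ has rank two. Its image is a $\mathfrak b$-invariant plane, say that of $P_1$ and $P_2$. The form $e^1\wedge e^2$ is $\mathrm d_0$-closed, and $[e,b]$ involves only $e^1$ and $e^2$. Thus $u^K=b^Ke^1\wedge e^2$ is a test form. It satisfies

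$$u^K\wedge B_{IK}=0,\qquad u^K\wedge\kappa_K=2\,\Gamma^{12}{}_Kb^K\,v\neq0,$$

so (3.7) has no solution.

Suppose instead that no $\operatorname{ad}b$ has rank two. Given a test form $u$ and $x,y\in\mathfrak u$, let $F(x,y)\in\operatorname{ad}\mathfrak b$ be the action of $u(x,y)$ on $\mathfrak u$. On three vectors of $\mathfrak u$, the condition $Du=0$ reads

$$F(x,y)z+F(y,z)x+F(z,x)y=0 .$$

So $F$ is an algebraic curvature tensor and has the pair symmetry.

The Abelian algebra $\operatorname{ad}\mathfrak b$ lies in the span of rotations $J_i$ of mutually orthogonal planes. Identifying these with two-forms, we can write $F=\sum F_{ij}J_i\otimes J_j$ with $F_{ij}$ symmetric. The cyclic identity becomes $\sum F_{ij}J_i\wedge J_j=0$, so $F_{ij}$ is diagonal. If $F_{ii}\neq0$, then $J_i$ lies in the image of $F$ and hence in $\operatorname{ad}\mathfrak b$, contrary to assumption. Thus $F=0$.

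Finally, $u^K\wedge\kappa_K=u^K{}_{IJ}\Gamma^{IJ}{}_K\,v$ is a trace of $F$ and vanishes. By (2.5), the system (3.7) is solvable with $p=0$.

> **Result 4.** In Euclidean signature with $d\geq4$, no algebra is admissible for $\Lambda>0$. For $\Lambda<0$, the admissible algebras are exactly the Einstein ones. For $\Lambda=0$, they are exactly the flat algebras $\mathfrak b\oplus\mathfrak u$ in which no $\operatorname{ad}b$, $b\in\mathfrak b$, has rank two.

The case $\Lambda<0$ includes the Iwasawa algebra of every irreducible symmetric space of non-compact type with $d\geq4$. For $\Lambda=0$, real non-Abelian solutions first appear in $d=5$.

### B. Lorentzian signature

Result 2 already gives many examples. Take the orthogonal sum of the four-dimensional algebra (1.1), with $\Lambda\neq0$, and any Riemannian Einstein algebra with the same Einstein constant. It has an element with eigenvalues $(1,1,1,0,\dots,0)$ and is therefore admissible. This covers $AdS_4$ times any negatively curved Einstein solvmanifold, and $dS_4$ times any compact semisimple group with a left-invariant Einstein metric.

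**An Abelian ideal of codimension one.** Let $\mathfrak g=\mathbb Rn\ltimes\mathfrak u$, where $\mathfrak u=n^\perp$ is Abelian and $\eta(n,n)=s=\pm1$. Split $\operatorname{ad}n|_{\mathfrak u}=S+M$ into symmetric and antisymmetric parts. With indices $i,j,l$ on $\mathfrak u$,

$$\Gamma^{ij}=M^{ij}e^n,\qquad\Gamma^{ni}=sS^i{}_je^j,\qquad \mathcal T^K\wedge\kappa_K=2sS^i{}_j\,\mathcal T^j\wedge B_{ni}+M^{ij}\,\mathcal T^n\wedge B_{ij}.\tag{4.1}$$

For any matrix $Y$, set $u^n=0$ and $u^i=Y^i{}_j\,e^n\wedge e^j$. This is a test form, because each term of $Du+\chi\wedge u$ contains $e^n$ twice. If $\operatorname{tr}Y=0$, then

$$u^K\wedge B_{IK}=0,\qquad u^K\wedge\kappa_K=2s\operatorname{tr}(SY)\,v .$$

Admissibility therefore requires $S=a\mathbb 1$. On the vacuum, write $e^n=\mathrm dt$ and rotate the frame by $\exp(tM)$. This removes $M$ from the structure equations, so the vacuum has constant curvature.

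Conversely, let $S=a\mathbb 1$ with $a\neq0$. The form $v$ and the two terms in (4.1) are eigenvectors of $-\mathcal L_n$, with eigenvalues $(d-1)a$, $(d-1)a$ and $(d-3)a$. Formula (3.11) applies for every $M$ and gives

$$N=\frac{M^{ij}}{(d-3)\,a}\;\mathcal T^n\wedge\mathcal T^l\wedge B_{ijnl}.\tag{4.2}$$

This is a continuous family of admissible algebras for each $d\geq4$ and either sign of $\Lambda$. The pole at $d=3$ reflects Result 3.

**Four dimensions.** A homogeneous four-dimensional Einstein spacetime with $\Lambda\neq0$ is locally one of the following [14, 15]:

1. a space of constant curvature;
2. a product of two surfaces of equal constant curvature;
3. Kaigorodov's type III metric, whose Killing algebra is four-dimensional and has a three-dimensional Abelian ideal with timelike orbits;
4. Kaigorodov's type N metric, a multiple of $z^{-2}\big(2\,\mathrm dx^+\mathrm dx^-+\mathrm dy^2+\mathrm dz^2\pm z^3(\mathrm dx^+)^2\big)$. Its Killing algebra is spanned by $\partial_\pm$, $\partial_y$, $x^+\partial_y-y\partial_-$ and $E=z\partial_z+y\partial_y-\frac12x^+\partial_++\frac52x^-\partial_-$.

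An Einstein algebra $\mathfrak g$ is a four-dimensional subalgebra, with an open orbit, of one of these Killing algebras. We treat the cases in turn.

In case 1, (2.6) gives $F^{IJ}:=R^{IJ}[\Gamma]-\frac\Lambda3e^I\wedge e^J=\Gamma^{IJ}{}_K\mathcal T^K$. The identity of MacDowell and Mansouri [4] reads

$$\mu=\frac3{4\Lambda}B_{IJKL}\big(R^{IJ}[\Gamma]\wedge R^{KL}[\Gamma]-F^{IJ}\wedge F^{KL}\big).$$

The first term is the derivative of a local Chern–Simons form, and the second is quadratic in $\mathcal T$. All these algebras are admissible.

In case 2, the Killing algebra is a sum of two three-dimensional simple algebras. A non-solvable four-dimensional algebra is the sum of a simple algebra and a line. Its simple part would have a non-zero centralizer, so it would be one of the two summands. The line alone cannot be transitive on the other surface. Thus $\mathfrak g$ is solvable, and it is the sum of its two projections, each of dimension two. Since $\mathfrak{so}(3)$ has no two-dimensional subalgebra, the curvature is negative and $\mathfrak g$ is (3.5).

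In case 4, the first four Killing fields span a nilpotent ideal $\mathfrak m$ tangent to $z=\text{const}$. They are eigenvectors of $\operatorname{ad}E$ with distinct non-zero eigenvalues. The algebra $\mathfrak g$ must contain an element of $E+\mathfrak m$, and any such element is conjugate to $E$. After conjugation, $\mathfrak g$ is spanned by $E$ and three of the eigenvectors. Transitivity requires $\partial_+$, which together with $x^+\partial_y-y\partial_-$ would generate all of $\mathfrak m$. The three eigenvectors are therefore the translations.

In cases 3 and 4, then, $\mathfrak g$ has a non-degenerate Abelian ideal of codimension one. Its curvature is not constant, so it is not admissible. In particular, the second condition in (3.7) does not follow from the Einstein equations and non-unimodularity.

> **Result 5.** A four-dimensional Lorentzian algebra is admissible for $\Lambda\neq0$ if and only if it has constant curvature $\Lambda/3$, or it is the algebra (3.5) with $a^2=-\Lambda$.

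The following table collects the admissible algebras.

| | Euclidean, $d\geq4$ | Lorentzian, $d=4$ |
|---|---|---|
| $\Lambda=0$ | flat, with no $\operatorname{ad}b$ of rank two | decided by (3.7); not listed here |
| $\Lambda<0$ | all Einstein algebras | vacuum locally $AdS_4$ or $AdS_2\times H^2$ |
| $\Lambda>0$ | none | vacuum locally $dS_4$ |

## V. Second-order formulations in the new variables

### A. Non-Abelian teleparallel gravity

By (3.10), each admissible algebra gives a Lagrangian for the full Einstein equations,

$$L_{\mathfrak g}(\mathcal T)=Q+N=\tfrac12\mathcal T^K\wedge\Pi_K,\qquad \Pi_K=(\Delta+Z)^{IJ}\wedge B_{IJK}.\tag{5.1}$$

It is exactly quadratic in $\mathcal T$. Its field equations have the Yang–Mills form

$$\mathrm d\Pi_K-C^L{}_{JK}\,e^J\wedge\Pi_L=t_K,$$

where $t_K$ comes from varying $e$ at fixed two-forms $\mathcal T^I$ and is itself quadratic in $\mathcal T$. As in the Abelian theory, the local symmetries are diffeomorphisms and, up to a boundary term, Lorentz rotations.

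### B. Unimodular gravity and varying curvature

Whether the construction extends to varying curvature was left open in [1]. Under a constant rescaling $C\to wC$, a solution of (3.7) scales as $(p,\alpha,\Lambda)\to(wp,\alpha,w^2\Lambda)$. Now let $w$ be a function, and set $\mathcal T_w=\mathrm de+wc$.

The derivation of (3.10) changes in two places. The curvature of $w\Gamma$ gains $\mathrm dw\wedge\Gamma$, and $\mathrm d\beta$ gains $\mathrm dw\wedge(p^IB_I+c^K\wedge\alpha_K)$. Up to an exact form, we obtain

$$(R-2w^2\Lambda)v\simeq L_{\mathfrak g}(\mathcal T_w)+\mathrm dw\wedge q^IB_I,\qquad q^IB_I:=\Gamma^{IJ}\wedge B_{IJ}-p^IB_I-c^K\wedge\alpha_K .\tag{5.2}$$

The vector $q$ is constant. For (1.1) it equals $(d-2)p$.

**Unimodular gravity.** Let $w$ and a $(d-1)$-form $\tau$ be independent fields, with Lagrangian $L_{\mathfrak g}(\mathcal T_w)+\mathrm dw\wedge\tau$. Shifting $\tau$ by $q^IB_I$ turns this into $(R-2w^2\Lambda)v+\mathrm dw\wedge\tau$. This is the Henneaux–Teitelboim theory [16], with integration constant $w^2\Lambda$. The unimodular formulation thus exists for every admissible algebra with $\Lambda\neq0$.

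**Scalar fields.** Let instead $w=w(\phi)$ depend on scalars $\phi^a$ with target metric $\gamma_{ab}$, and define

$$\mathcal D^a_I=e_I(\phi^a)-q_I\gamma^{ab}\partial_bw,\qquad V=2\Lambda w^2+\tfrac12q_Iq^I\,\gamma^{ab}\partial_aw\,\partial_bw .\tag{5.3}$$

Expanding the square and using (5.2) gives, for arbitrary inhomogeneous fields,

$$\big(R-\tfrac12\gamma_{ab}\nabla\phi^a\!\cdot\!\nabla\phi^b-V\big)v\simeq L_{\mathfrak g}(\mathcal T_w)-\tfrac12\gamma_{ab}\,\mathcal D^a_I\mathcal D^{bI}\,v .\tag{5.4}$$

For (1.1) with $\Lambda\neq0$, equation (5.3) is the familiar superpotential form of $V$ [17]. The equations $\mathcal T_w=0=\mathcal D$ are then solved by $p_Ie^I=\mathrm dt$ and $e^i=r(t)\,\mathrm dx^i$ orthogonal to $p$, with

$$\dot r/r=-w/2,\qquad \dot\phi^a=(d-2)\gamma^{ab}\partial_bw .$$

The vacua of (5.4) are flat cosmologies or domain walls, whose curvature varies from point to point.

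### C. Higher-curvature actions

Let $L$ be any local Lagrangian, for instance one built from the Riemann tensor and its covariant derivatives. Expand it to first order in $\mathcal T$ and its frame derivatives. If $F$ is one of these variables, then

$$e_I(F)\,v=\mathrm d(FB_I)+\chi_IF\,v-F\,\mathcal T^J\wedge B_{IJ},$$

and the last term is of second order. Repeated use of this identity removes all derivatives from the linear term. Up to exact and second-order terms, $L$ reduces to $\mu'=\lambda v+\mathcal T^K\wedge\kappa'_K$, with $\lambda$ and $\kappa'_K$ constant.

By (2.4), the vacuum solves the field equations of $L$ if and only if $\lambda B_K+D\kappa'_K=0$. By (2.3), this is the condition $\mathrm d\mu'\in W_2$. Formula (3.11) can then be applied to $\mu'$. Conversely, a Lagrangian of second order is stationary at the vacuum.

> **Result 6.** Suppose $\mathfrak g$ has a non-resonant element. A local Lagrangian is of second order up to a local boundary term if and only if the vacuum of $\mathfrak g$ solves its field equations.

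The remainder is in general no longer exactly quadratic. For $d\geq4$ and $p\neq0$, the algebra (1.1) has an element with eigenvalues $(0,1,\dots,1)$. The teleparallel formulation of [1] therefore extends, in this sense, to every local metric theory with an (anti-)de Sitter solution.

## VI. Outlook

The algebra $\mathfrak{an}_{d-1}$ is the only one for which the boundary volume suffices, and in three dimensions it is the only possibility. In higher dimensions it belongs to a much larger class, characterized by (3.7). Each member of that class comes with a canonical transformation (3.13) and a quadratic action (5.1) for the same Einstein equations.

In Lorentzian signature with $d\geq5$, or with $d=4$ and $\Lambda=0$, the criterion decides any given algebra by linear algebra, but we have not produced a list. The extension to varying curvature covers only potentials of the form (5.3).

The analysis is also entirely classical. In three dimensions, the shifted variables lead to quantum group symmetries [2]. In four dimensions there is now a choice of algebra, and the choices differ by the corner term in (3.13). Computing the corresponding corner charge algebras would show whether this choice matters after quantization.

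## References

1. F. Girelli, A. Osumanu and W. Wieland, *Canonical transformations generated by the boundary volume: Unimodular and non-Abelian teleparallel gravity*, arXiv:2101.05347.
2. M. Dupuis, L. Freidel, F. Girelli, A. Osumanu and J. Rennert, *Origin of the quantum group symmetry in 3d quantum gravity*, arXiv:2006.10105.
3. R. Aldrovandi and J. G. Pereira, *Teleparallel Gravity: An Introduction* (Springer, 2013).
4. S. W. MacDowell and F. Mansouri, Phys. Rev. Lett. **38** (1977) 739.
5. R. D'Auria, P. Fré and T. Regge, Riv. Nuovo Cim. **3**, no. 12 (1980) 1; L. Castellani, R. D'Auria and P. Fré, *Supergravity and Superstrings: A Geometric Perspective* (World Scientific, 1991).
6. A. Komar, Phys. Rev. **113** (1959) 934; D. Kastor, Class. Quantum Grav. **25** (2008) 175007.
7. M. Hazewinkel, Math. USSR Sbornik **12** (1970) 638.
8. C. Böhm and R. A. Lafuente, *Non-compact Einstein manifolds with symmetry*, arXiv:2107.04210.
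9. M. Jablonski, *Strongly solvable spaces*, arXiv:1304.5660.
10. J. Heber, Invent. Math. **133** (1998) 279.
11. J. Lauret, *Ricci soliton solvmanifolds*, arXiv:1002.0384.
12. D. V. Alekseevskii and B. N. Kimel'fel'd, Funct. Anal. Appl. **9** (1975) 97.
13. J. Milnor, Adv. Math. **21** (1976) 293.
14. H. Stephani, D. Kramer, M. MacCallum, C. Hoenselaers and E. Herlt, *Exact Solutions of Einstein's Field Equations*, 2nd ed. (Cambridge University Press, 2003), Chapter 12.
15. V. R. Kaigorodov, Sov. Phys. Dokl. **7** (1963) 893; J. Podolský, Class. Quantum Grav. **15** (1998) 719.
16. M. Henneaux and C. Teitelboim, Phys. Lett. B **222** (1989) 195.
17. P. K. Townsend, Phys. Lett. B **148** (1984) 55; K. Skenderis and P. K. Townsend, Phys. Rev. Lett. **96** (2006) 191301.
18. P. D. Alvarez and K. Krasnov, *Variations on a theme of MacDowell-Mansouri*, arXiv:2603.21930.
19. M. Dupuis, F. Girelli, O. Hrytseniak and W. Wieland, *Topological field theory plus local Lorentz symmetry is gravity*, arXiv:2603.12100.
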